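\documentclass[reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, mathrsfs, esint}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{condition}[equation]{Condition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\dv}{\operatorname{div}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\vec}[1]{\boldsymbol{#1}}

\begin{document}
\title[Harnack inequality under Kato-type conditions]
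{Harnack inequality for parabolic equations in double divergence form under Kato-type conditions on all coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B45, 35B65; Secondary 35K10, 35Q84}
\keywords{Harnack inequality, double divergence form, Kato class, Dini mean oscillation}

\begin{abstract}
We prove the Harnack inequality for nonnegative, locally integrable solutions of parabolic equations in double divergence form under a scale-invariant condition on heat potentials of the coefficients. The drift and the zeroth-order coefficient may belong to parabolic Kato classes. The condition on the principal coefficients is strictly weaker than Dini mean oscillation in $x$ and admits matrices outside $\mathrm{VMO}_x$. This improves a theorem of Gy\"ongy and Kim with respect to all three coefficients. Examples show that no non-Dini modulus can be allowed for any one of them.
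\end{abstract}
\maketitle

\section{Introduction and main results}

Let $\bA=(a^{ij})$ be a symmetric, uniformly elliptic matrix, $\vec b=(b^1,\ldots,b^d)$ a vector field, and $c$ a scalar function, all Borel measurable on $\bR^{d+1}$. We study nonnegative weak solutions of
\begin{equation}\label{eq}
\sL^*u-cu:=-\partial_t u+D_{ij}(a^{ij}u)-D_i(b^iu)-cu=0,
\end{equation}
with summation over repeated indices. The associated operators in non-divergence form are
\[
\sL_0=\partial_t+a^{ij}D_{ij},\qquad \sL=\sL_0+b^iD_i,\qquad P=\sL-c.
\]
For $c=0$, \eqref{eq} is the Fokker--Planck--Kolmogorov equation; see \cite{BKRS15}.

Gy\"ongy and Kim \cite{GK24} proved the Harnack inequality for \eqref{eq} when $\bA$ has Dini mean oscillation in $x$ ($\bA\in\mathrm{DMO}_x$) and $\vec b$, $c$ lie in subcritical Morrey spaces. We replace these hypotheses by bounds on heat potentials of $\abs{\vec b}$, of $c^\pm$, and of the spatial oscillation of $\bA$. The bounds are stated in Condition~\ref{cond2}. They involve a small number $\varepsilon$, an arbitrary number $M\ge1$, and a length $r_0$. We write $C_r(t_0,x_0)=(t_0-r^2,t_0)\times B_r(x_0)$.

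\begin{theorem}\label{thm_main}
There is $\varepsilon_0=\varepsilon_0(d,\delta)\in(0,1)$ with the following property. Suppose that Conditions \ref{cond1} and \ref{cond2} hold with $\varepsilon=\varepsilon_0$. Then, for any $r>0$, every nonnegative weak solution $u$ of \eqref{eq} in $C_{2r}(t_0,x_0)$ is locally bounded and satisfies
\begin{equation}\label{harnack}
\esssup_{(t_0-3r^2,t_0-2r^2)\times B_r(x_0)}u\le e^{N(1+r^2/r_0^2)}\essinf_{(t_0-r^2,t_0)\times B_r(x_0)}u,
\end{equation}
where $N$ depends only on $d$, $\delta$, and $M$.
\end{theorem}

A special case can be stated in terms of averages. For $Y=(s,y)$, let $Q_\rho(Y)=(s-\rho^2,s+\rho^2)\times B_\rho(y)$ and put
\begin{gather*}
\Omega(Y,\rho)=\fint_{Q_\rho(Y)}\Bigl(\Bigl|\bA(t,x)-\fint_{B_\rho(y)}\bA(t,\cdot)\Bigr|+\rho\abs{\vec b}+\rho^2\abs{c}\Bigr)\,dx\,dt,\\
\Theta(R)=\sup_{Y\in\bR^{d+1}}\int_0^R\Omega(Y,\rho)\,\frac{d\rho}{\rho}.
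\end{gather*}

\begin{corollary}\label{cor}
There is $\varepsilon_1=\varepsilon_1(d,\delta)>0$ such that, if Condition \ref{cond1} holds and $\Theta(R)\le\varepsilon_1$ for some $R>0$, then the conclusion of Theorem~\ref{thm_main} holds with $r_0=R$ and $N=N(d,\delta)$.
\end{corollary}

We now compare these statements with earlier work. Uniform ellipticity suffices for the Harnack inequalities of Moser \cite{Moser64} and of Krylov and Safonov \cite{KS80}. In double divergence form, solutions can be unbounded even if $\bA$ is continuous \cite{Bauman84}. Mamedov \cite{Mamedov} obtained the elliptic Harnack inequality for Dini continuous coefficients. For $\vec b=0$ and $c=0$, Dong, Escauriaza, and Kim \cite{DEK18,DEK21} treated elliptic and parabolic equations under the Dini mean oscillation condition, and Dong, Kim, and Lee \cite{DKL26} have recently found direct proofs under the same condition. Lower-order terms were added by means of Zvonkin's transform, first in the elliptic case \cite{BRS23} and then in \cite{GK24}. The Dini condition on $\sup_Y\Omega(Y,\rho)$ appears in the elliptic continuity estimates of \cite{CDKK} and \cite[Section 3]{Kim26}, together with further Lebesgue or Morrey assumptions on $\vec b$ and $c$. Parabolic counterparts are discussed in \cite[Section 4]{Kim26}.

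Corollary~\ref{cor} contains the main theorem of \cite{GK24} (see Remark~\ref{rmk_GK}), and it applies whenever $\sup_Y\Omega(Y,\rho)$ is a Dini function. Our results go further in three respects.
\begin{enumerate}
\item The supremum over $Y$ is taken \emph{after} the integration in $\rho$. The result is therefore new already for $\vec b=0$ and $c=0$. It covers continuous matrices outside $\mathrm{DMO}_x$, and also some matrices outside $\mathrm{VMO}_x$.
\item The assumptions on $\vec b$ and $c$ are critical for the parabolic scaling and require no integrability above the first power. No smallness is required of $c^+$.
\item For $r\le r_0$ the Harnack constant depends only on $d$, $\delta$, and $M$. For large $r$ the exponent in \eqref{harnack} has the optimal order.
\end{enumerate}

Kato classes have long been used for Schr\"odinger operators and for equations in divergence form \cite{AS82,CFG86,Zhang97}. Heat kernels of non-divergence operators with H\"older continuous $\bA$ and Kato class drift are studied in \cite{CHXZ}. In our setting there are two additional difficulties. The matrix $\bA$ has no modulus of continuity. Moreover, $u$ is only integrable, so a test function must have bounded second derivatives, while solutions of $Pv=0$ need not even have a bounded gradient. We deal with the first by treating the oscillation of $\bA$ as one more Kato-type perturbation. We deal with the second by smoothing the coefficients one at a time, in the order $c$, $\vec b$, $\bA$.

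Several of our tools come from earlier work. Freezing $\bA$ on a spatial scale that shrinks as time approaches the pole, and testing \eqref{eq} with a convex function of a dual solution, both occur in \cite[Section 3]{DKL26}. The passage from local boundedness to a Gaussian upper bound is as in \cite{KLS}, and the passage from kernel bounds to a Harnack inequality is in the spirit of \cite{FS86}. The perturbation series is estimated as in \cite{Zhang97,BS14}. The use of duality for $L_1$ solutions follows \cite{Brezis,GK24}.

Section~\ref{sec2} contains the conditions on the coefficients, and Section~\ref{sec3} the proof of Theorem~\ref{thm_main}. Section~\ref{sec4} gives examples concerning the scope and sharpness of the conditions. Elliptic equations are treated in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

We write $X=(t,x)$, $Y=(s,y)$, $X_0=(t_0,x_0)$, and $\abs{X}_p=\max(\sqrt{\abs t},\abs x)$. Besides $C_r(Y)$ and $Q_r(Y)$, we use the forward cylinder $\tilde C_r(Y)=(s,s+r^2)\times B_r(y)$. Lebesgue points are taken with respect to the cylinders $Q_r$. The symbol $D$ denotes differentiation in $x$. Unless stated otherwise, $N$ is a positive constant depending only on $d$ and $\delta$, while $N_M$ may depend also on $M$.

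\begin{condition}\label{cond1}
For some $\delta\in(0,1]$ and all $X$, the matrix $\bA(X)$ is symmetric and $\delta\mathbf I\le\bA(X)\le\delta^{-1}\mathbf I$.
\end{condition}

Fix $\gamma=\delta/32$. For $\lambda>0$, $j\in\{0,1,2,3\}$, and $t\ne0$, set
\[
g_j^\lambda(X)=\abs t^{-(d+j)/2}e^{-\lambda\abs x^2/\abs t},\qquad g_j=g_j^\gamma.
\]
We shall often use the bound
\begin{equation}\label{riesz}
g_j(X)\le N\abs X_p^{-d-j}.
\end{equation}
For $t\ne s$, the Gaussian mean of $\bA(t,\cdot)$ as seen from $Y$ is
\[
\bA_Y(t)=(a_Y^{ij}(t))=(\gamma/\pi)^{d/2}\int_{\bR^d}\bA(t,x)\,g_0(X-Y)\,dx.
\]
The weight has total mass one, so $\delta\mathbf I\le\bA_Y(t)\le\delta^{-1}\mathbf I$. Define
\begin{align*}
K_j(f;r)&=\sup_Y\int_{\{\abs{t-s}<r^2\}}\abs{f(X)}\,g_j(X-Y)\,dX\qquad(j=0,1),\\
K_2(\bA;r)&=\sup_Y\int_{\{\abs{t-s}<r^2\}}\abs{\bA(X)-\bA_Y(t)}\,g_2(X-Y)\,dX.
\end{align*}
Each $K_j(\,\cdot\,;r)$ is a translation invariant seminorm. By Fubini's theorem, it does not increase under mollification.

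\begin{condition}\label{cond2}
For some $r_0>0$ and $M\ge1$,
\[
K_2(\bA;r_0)\le\varepsilon,\qquad K_1(\vec b;r_0)\le\varepsilon,\qquad K_0(c^-;r_0)\le\varepsilon,\qquad K_0(c^+;r_0)\le M,
\]
where $c^\pm=\max(\pm c,0)$.
\end{condition}

In particular, for any $\varepsilon>0$ the condition holds with a suitable $r_0$ if
\[
\kappa(r):=K_2(\bA;r)+K_1(\vec b;r)+K_0(c;r)\to0\quad\text{as }r\to0.
\]
For $\vec b$ and $c$, this is the usual form of the parabolic Kato condition. Both may be replaced by zero outside the domain of the solution.

\begin{definition}
Let $Q\subset\bR^{d+1}$ be open. A function $u$ is a weak solution of \eqref{eq} in $Q$ if $u$, $\vec bu$, $cu\in L_{1,\rm loc}(Q)$ and
\begin{equation}\label{weak}
\int_Q u\,P\eta\,dX=0\quad\text{for all }\eta\in C_c^\infty(Q).
\end{equation}
\end{definition}

This is the notion of solution used in \cite{GK24}. By mollification and dominated convergence, \eqref{weak} extends to every $\eta$ with compact support in $Q$ for which $\eta$, $\partial_t\eta$, $D\eta$, and $D^2\eta$ are bounded. We call such $\eta$ test functions.

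\begin{lemma}\label{lem_avg}
Under Condition \ref{cond1}, we have $\kappa(r)\le N(\Theta(R)+r^2/R^2)$ for $0<r\le R/2$.
\end{lemma}

\begin{proof}
Let $(f,j)$ be $(\vec b,1)$ or $(c,0)$. For $m<r$ we have $m^{-d-j}\le N\int_m^{2r}\rho^{-d-j-1}d\rho$. Hence Fubini's theorem gives, for every $Y$,
\begin{equation}\label{near}
\int_{Q_r(Y)}\frac{\abs{f(X)}}{\abs{X-Y}_p^{d+j}}\,dX\le N\int_0^{2r}\rho^{2-j}\Bigl(\fint_{Q_\rho(Y)}\abs f\Bigr)\frac{d\rho}\rho\le N\Theta(R).
\end{equation}
By \eqref{riesz}, this bounds the contribution of $Q_r(Y)$ to $K_j(f;r)$. On the rest of the strip $\{\abs{t-s}<r^2\}$ we have
\[
g_j(X-Y)\le Nr^{-d-j}e^{-\gamma\abs{x-y}^2/(2r^2)}.
\]
Cover the strip by the cylinders $Q_r(s,y+rk/\sqrt d)$, $k\in\mathbb Z^d$. By \eqref{near}, the integral of $\abs f$ over each of them is at most $Nr^{d+j}\Theta(R)$. Summing in $k$, we get $K_j(f;r)\le N\Theta(R)$.

Next, with $\tau=\abs{t-s}$, the integral defining $K_2(\bA;r)$ is at most
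\[
N\iiint_{\{\tau<r^2\}}\abs{\bA(t,x)-\bA(t,x')}\,\tau^{-d-1}e^{-\gamma(\abs{x-y}^2+\abs{x'-y}^2)/\tau}\,dx\,dx'\,dt.
\]
Let $m=\max(\sqrt\tau,\abs{x-y},\abs{x'-y})$. Where $m<R/2$, the kernel is at most $Nm^{-2d-2}\le N\int_m^R\rho^{-2d-3}d\rho$. The integral of $\abs{\bA(t,x)-\bA(t,x')}$ over $\{m<\rho\}$ is at most $N\rho^{2d+2}\Omega(Y,\rho)$. So this region contributes at most $N\Theta(R)$. For fixed $\tau<r^2$, the integral of the kernel over $\{(x,x'):m\ge R/2\}$ is at most $N\tau^{-1}e^{-\gamma R^2/(8\tau)}\le NR^{-2}$. Since $\bA$ is bounded, the remaining region contributes at most $Nr^2/R^2$.
\end{proof}

Corollary~\ref{cor} follows from Theorem~\ref{thm_main} and this lemma, on taking $M=1$ and $r_0=\theta R$ with a small $\theta=\theta(d,\delta)$.

\begin{remark}\label{rmk_GK}
In \cite{GK24}, the mean oscillation $\omega^{\mathsf x}_{\bA}$ of $\bA$ in $x$ is a Dini function, and
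\[
\norm{\vec b}_{E_{p,q,\beta}}<\mathfrak b,\qquad\norm c_{E_{\tilde p,\tilde q,\beta+1}}<\mathfrak c,\qquad 0<\beta<1.
\]
Here $\norm f_{E_{p,q,\beta}}$ is the supremum, over cylinders of radius $\rho\le1$, of $\rho^\beta$ times the normalized $L_{p,q}$ norm of $f$. All exponents are understood to be at least one, as the solvability theory used in \cite{GK24} requires. H\"older's inequality gives
\[
\Omega(Y,\rho)\le\omega^{\mathsf x}_{\bA}(\rho)+(\mathfrak b+\mathfrak c)\rho^{1-\beta}\qquad(\rho\le1).
\]
Thus $\Theta(R)\to0$ as $R\to0$, at a rate determined by these data. The main theorem of \cite{GK24} therefore follows from Corollary~\ref{cor}.
\end{remark}

Finally, we introduce the frozen kernel. For $t\ne s$, let $\Sigma=\Sigma_Y(t)$ be twice the integral of $\bA_Y$ over the interval with endpoints $t$ and $s$, and put
\[
G_Y(X)=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}\exp\bigl(-\tfrac12\Sigma^{-1}(x-y)\cdot(x-y)\bigr).
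\]
Then $\int G_Y(t,x)\,dx=1$, the function $G_Y$ is locally Lipschitz in $t\ne s$, and
\begin{equation}\label{Geq}
\partial_tG_Y=\operatorname{sgn}(t-s)\,a_Y^{ij}(t)D_{ij}G_Y\quad\text{a.e.}
\end{equation}
The eigenvalues of $\Sigma$ lie between $2\delta\abs{t-s}$ and $2\delta^{-1}\abs{t-s}$. Therefore
\begin{equation}\label{Gbound}
\abs{D^jG_Y(X)}\le Ng_j(X-Y)\quad(0\le j\le3),\qquad G_Y(X)\ge N^{-1}g_0^{1/(4\delta)}(X-Y).
\end{equation}

\section{Proof of the main theorem}\label{sec3}

After the change of variables $(t,x)\mapsto(r_0^2t,r_0x)$, which multiplies $\vec b$ by $r_0$ and $c$ by $r_0^2$, we may assume that $r_0=1$. Conditions \ref{cond1} and \ref{cond2} are in force throughout this section. At finitely many places we require $\varepsilon\in(0,1)$ to be small in terms of $d$ and $\delta$, and $\varepsilon=\varepsilon_0$ is a fixed number meeting all these requirements. The constants $N$ do not depend on $\varepsilon$.

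\subsection{Freezing the principal coefficients}
Fix a function in $C_c^\infty(Q_1(0))$ with values in $[0,1]$ that equals one on $Q_{1/2}(0)$. Let $\zeta=\zeta_{Y,\rho}$ be its translate and parabolic dilate adapted to $Q_\rho(Y)$. By \eqref{riesz} and \eqref{Gbound},
\begin{equation}\label{annulus}
\abs{D^jG_Y}\le N\rho^{-d-j}\quad\text{on the supports of the derivatives of }\zeta.
\end{equation}

\begin{lemma}\label{lem_sup}
If $r\le1$ and $u$ is a bounded nonnegative weak solution of \eqref{eq} in $C_r(X_0)$, then
\[
\esssup_{C_{r/2}(X_0)}u\le N\fint_{C_r(X_0)}u.
\]
\end{lemma}

\begin{proof}
Let $Y$ be a Lebesgue point of $u$, and let $\overline{C_\rho(Y)}\subset C_r(X_0)$. Let $\theta_h(t)$ equal one for $t\le s-2h^2$, vanish for $t\ge s-h^2$, and be linear in between. The test function $\theta_h\zeta G_Y$ gives
\[
\frac1{h^2}\int_{s-2h^2}^{s-h^2}\!\int u\zeta G_Y\,dx\,dt=\int_{C_\rho(Y)}u\,\theta_hP(\zeta G_Y)\,dX.
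\]
On the left, $G_Y$ has spatial integral one and is at most $Nh^{-d}e^{-\gamma\abs{x-y}^2/(2h^2)}$. Since $u$ is bounded and $Y$ is a Lebesgue point, the left side tends to $u(Y)$ as $h\to0$. By \eqref{Geq} and dominated convergence,
\begin{multline}\label{rep}
u(Y)=\int_{C_\rho(Y)}u\bigl\{\zeta(a^{ij}-a_Y^{ij})D_{ij}G_Y+b^iD_i(\zeta G_Y)-c\zeta G_Y\bigr\}\,dX\\
+\int_{C_\rho(Y)}u\bigl\{G_Y\sL_0\zeta+2a^{ij}D_i\zeta D_jG_Y\bigr\}\,dX.
\end{multline}
Here the first integrand is integrable by Condition \ref{cond2} and \eqref{Gbound}, because $\abs{D(\zeta G_Y)}\le Ng_1(X-Y)$ in $C_\rho(Y)$. Using $-c\le c^-$ and \eqref{annulus}, we obtain
\begin{equation}\label{absorb}
u(Y)\le N\varepsilon\esssup_{C_\rho(Y)}u+N\rho^{-d-2}\int_{C_\rho(Y)}u.
\end{equation}

Put $\varrho(Y)=\min\{r-\abs{y-x_0},(s-t_0+r^2)^{1/2}\}$ and $S=\esssup_{C_r(X_0)}\varrho^{d+2}u<\infty$. If $\rho=\varrho(Y)/2$, then $\varrho\ge\rho$ on $C_\rho(Y)$. So \eqref{absorb} yields $S\le N\varepsilon S+N\int_{C_r(X_0)}u$. For small $\varepsilon$ the first term is absorbed. The lemma follows since $\varrho\ge r/2$ on $C_{r/2}(X_0)$.
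\end{proof}

The part of $K_2$ coming from $t>s$ gives a dual estimate. Let $[f]$ denote the supremum of $\abs{f(t,x)-f(t,x')}/\abs{x-x'}^{1/2}$ over the set under consideration.

\begin{lemma}\label{lem_der}
Let $r\le1$, let $\bA$ and $v$ be smooth on the closure of $\tilde C_r(X_0)$, and put $f=\sL_0v$. Then
\[
r\abs{Dv(X_0)}+r^2\abs{D^2v(X_0)}\le NE,\qquad E:=\sup\abs v+r^2\sup\abs f+r^{5/2}[f],
\]
where $E$ is computed over $\tilde C_r(X_0)$.
\end{lemma}

\begin{proof}
For $Y\in\tilde C_r(X_0)$ put $\varrho(Y)=\min\{r-\abs{y-x_0},(t_0+r^2-s)^{1/2}\}$ and $\rho=\varrho(Y)/2$. Let $k\in\{1,2\}$. We differentiate $\int G_YD^k(\zeta v)\,dx$ in $t$, use \eqref{Geq}, and integrate over $(s,s+\rho^2)$. This gives
\[
D^kv(Y)=(-1)^{k+1}\int_s^{s+\rho^2}\Bigl(\int D^kG_Y\,(\partial_t+a_Y^{ij}D_{ij})(\zeta v)\,dx\Bigr)dt.
\]
As $\bA_Y$ does not depend on $x$,
\[
(\partial_t+a_Y^{ij}D_{ij})(\zeta v)=\zeta f-\zeta(a^{ij}-a^{ij}_Y)D_{ij}v+v(\partial_t\zeta-a_Y^{ij}D_{ij}\zeta)+2D_j(va_Y^{ij}D_i\zeta).
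\]
Since $\int D^kG_Y\,dx=0$, we may replace the first term by $(\zeta f)(t,x)-(\zeta f)(t,y)$, whose modulus is at most $N\rho^{-5/2}E\abs{x-y}^{1/2}$. By \eqref{Gbound}, it contributes at most $N\rho^{-k}E$. By \eqref{annulus}, the same bound holds for the third term and, after an integration by parts, for the fourth. For the second term we use $\abs{D^kG_Y}\le N\rho^{2-k}g_2(X-Y)$ and Condition \ref{cond2}. Altogether,
\[
\rho^k\abs{D^kv(Y)}\le N\varepsilon\rho^2\sup_{\tilde C_\rho(Y)}\abs{D^2v}+NE\le N\varepsilon\sup_{\tilde C_r(X_0)}\varrho^2\abs{D^2v}+NE.
\]
For small $\varepsilon$, the case $k=2$ gives $\varrho^2\abs{D^2v}\le NE$. The case $k=1$ then gives $\varrho\abs{Dv}\le NE$. Now let $Y\to X_0$.
\end{proof}

\subsection{Fundamental solutions of regular operators}
We call $P$ \emph{regular} if $c=c_1-c_2$ with $c_1,c_2\ge0$, the functions $\bA$, $\vec b$, $c_1$, $c_2$ are smooth and bounded together with all their derivatives, Condition \ref{cond1} holds, and
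\[
K_2(\bA;1)\le\varepsilon,\qquad K_1(\vec b;1)\le\varepsilon,\qquad K_0(c_2;1)\le\varepsilon,\qquad K_0(c_1;1)\le M.
\]
In this subsection $P$ is regular, so the classical theory applies \cite[Chapters 1, 2, and 9]{Friedman}. The operators $P$ and $\sL_0$ have smooth nonnegative fundamental solutions $\Gamma(X,Y)$ and $\Gamma_0(X,Y)$, defined for $t<s$. Each solves the homogeneous equation in $X$ and the adjoint equation in $Y$, and $\int\Gamma_0(X,Y)\,dy=1$. They and their derivatives obey Gaussian upper bounds with constants depending on the smoothness of the coefficients. If $\varphi$ is smooth, bounded with all its derivatives, and zero for $t\ge T$, then
\[
\mathcal G\varphi(X):=\int_{\{s>t\}}\Gamma(X,Y)\varphi(Y)\,dY
\]
solves $P\mathcal G\varphi=-\varphi$, vanishes for $t\ge T$, and is bounded with its derivatives on $\{t\ge T-1\}$. Our aim is to obtain bounds that do not depend on the smoothness.

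\begin{lemma}\label{lem_gamma0}
If $0<\tau:=s-t\le1$, then
\begin{gather}
\abs{D_x^j\Gamma_0(X,Y)}\le Ng_j^{4\gamma}(Y-X)\quad\text{for }j=0,1,\label{up0}\\
\Gamma_0(X,Y)\ge N^{-1}\tau^{-d/2}\quad\text{if }\abs{x-y}\le2\sqrt\tau.\label{low0}
\end{gather}
\end{lemma}

\begin{proof}
Let $u=\Gamma_0(X,\cdot)$, $\rho=\sqrt\tau/2$, and $w=\abs{x-y}/\sqrt\tau$. The equation $\sL_0^*u=0$ and Gronwall's inequality give
\[
\int u(\sigma,z)e^{\xi\cdot(z-x)}\,dz\le e^{\abs\xi^2(\sigma-t)/\delta}\qquad(\xi\in\bR^d,\ \sigma>t).
\]
We apply Lemma~\ref{lem_sup}, with $\vec b=0$ and $c=0$, in $C_\rho(Y)$ and take $\xi=\delta(y-x)/(2\tau)$. Since $u$ is continuous, we get
\[
\Gamma_0(X,Y)\le N\tau^{-d/2}e^{-\xi\cdot(y-x)+\abs\xi\rho+\abs\xi^2\tau/\delta}=N\tau^{-d/2}e^{-\delta(w^2-w)/4}\le N\tau^{-d/2}e^{-\delta w^2/5}.
\]
If $X$ is replaced by a point of $\tilde C_\rho(X)$, then $\tau$ is replaced by a number in $[3\tau/4,\tau]$, and $w$ by a number not less than $w-\frac12$. Hence $\Gamma_0(\cdot,Y)\le N\tau^{-d/2}e^{-\delta w^2/8}$ on $\tilde C_\rho(X)$. Since $4\gamma=\delta/8$, Lemma~\ref{lem_der} with $f=0$ completes the proof of \eqref{up0}.

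Let $t'=(t+s)/2$. Differentiating $\int uG_Y$ in time and using \eqref{Geq}, we find
\[
u(Y)=\int u(t',z)G_Y(t',z)\,dz+\int_{t'}^s\!\int u\,(a^{ij}-a_Y^{ij})D_{ij}G_Y\,dz\,d\sigma.
\]
By \eqref{up0}, the last term has modulus at most $N\varepsilon\tau^{-d/2}$. Also by \eqref{up0}, there is $L=L(d,\delta)$ such that the probability density $u(t',\cdot)$ has mass at least $\frac12$ in $B_{L\sqrt\tau}(x)$. If $w\le2$, then $G_Y(t',\cdot)\ge N^{-1}\tau^{-d/2}$ on this ball by \eqref{Gbound}. This proves \eqref{low0} for small $\varepsilon$.
\end{proof}

\begin{proposition}\label{prop_gamma}
If $0<\tau=s-t\le1$, then
\begin{gather}
\Gamma(X,Y)\le Ng_0(Y-X),\label{up}\\
\Gamma(X,Y)\ge N_M^{-1}\tau^{-d/2}\quad\text{if }\abs{x-y}\le2\sqrt\tau.\label{low}
\end{gather}
\end{proposition}

\begin{proof}
We need the following inequality of the type used in \cite{Zhang97,BS14}. For $Z=(\sigma,z)$ with $t<\sigma<s$ and for $j=0,1$,
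\begin{equation}\label{4G}
g_0^{2\gamma}(Z-X)\,g_j^{4\gamma}(Y-Z)\le Ng_0^{2\gamma}(Y-X)\bigl\{g_j(Z-X)+g_j(Y-Z)\bigr\}.
\end{equation}
To check it, put
\[
p=\frac{\abs{z-x}}{\sqrt{\sigma-t}},\qquad q=\frac{\abs{y-z}}{\sqrt{s-\sigma}},\qquad w=\frac{\abs{y-x}}{\sqrt\tau},\qquad\mu=\frac{\sigma-t}\tau,
\]
so that $w\le\sqrt\mu\,p+\sqrt{1-\mu}\,q$. If $\mu\ge\frac14$, we use $w^2\le p^2+q^2$ to get
\[
2p^2+4q^2\ge2w^2+q^2,\qquad(\sigma-t)^{-d/2}\le N\tau^{-d/2}.
\]
If $\mu<\frac14$, then $w^2\le\frac12p^2+2q^2$, and so
\[
2p^2+4q^2\ge2w^2+p^2,\qquad(s-\sigma)^{-(d+j)/2}\le N\tau^{-d/2}(\sigma-t)^{-j/2}.
\]
In both cases \eqref{4G} follows.

Suppose first that $K_0(c_1;1)\le\varepsilon$. Duhamel's formula reads
\begin{gather*}
\Gamma(X,Y)=\Gamma_0(X,Y)+\int_{\{t<\sigma<s\}}\Gamma(X,Z)k(Z,Y)\,dZ,\\
k(Z,Y)=\vec b(Z)\cdot D_z\Gamma_0(Z,Y)-c(Z)\Gamma_0(Z,Y).
\end{gather*}
As $\vec b$ and $c$ are bounded, this is a weakly singular Volterra equation. Iterating it gives $\Gamma=\sum_{n\ge0}\Gamma_n$, where $\Gamma_{n+1}(X,Y)=\int\Gamma_n(X,Z)k(Z,Y)\,dZ$. By \eqref{up0}, \eqref{4G}, and induction, $\abs{\Gamma_n(X,Y)}\le N(N\varepsilon)^ng_0^{2\gamma}(Y-X)$. For small $\varepsilon$ we conclude that
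\[
\abs{\Gamma(X,Y)-\Gamma_0(X,Y)}\le N\varepsilon g_0^{2\gamma}(Y-X).
\]
With Lemma~\ref{lem_gamma0} and $\varepsilon$ small, this gives \eqref{up} and \eqref{low}, with constants depending only on $d$ and $\delta$.

In general, let $\Gamma^{(\theta)}$ be the fundamental solution of $\sL-\theta c_1+c_2$, so that $\Gamma=\Gamma^{(1)}$. Let $\xi_\sigma$ be the diffusion associated with $\sL$ and started at $X$. For bounded continuous $f\ge0$, the Feynman--Kac formula
\[
\int\Gamma^{(\theta)}(X,Y)f(y)\,dy=\mathbb E\Bigl[f(\xi_s)\exp\int_t^s(c_2-\theta c_1)(\sigma,\xi_\sigma)\,d\sigma\Bigr]
\]
and H\"older's inequality show that the left side is nonincreasing and log-convex in $\theta$. Letting $f$ tend to a point mass, we obtain
\[
\Gamma\le\Gamma^{(0)},\qquad\Gamma^{(\theta)}\le\Gamma^\theta\,(\Gamma^{(0)})^{1-\theta}\quad(0<\theta<1).
\]
For $\theta=\varepsilon/M$, the case already treated applies to both $\Gamma^{(0)}$ and $\Gamma^{(\theta)}$. These two inequalities then give \eqref{up} and \eqref{low}, respectively.
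\end{proof}

The point of the next lemma is the way its constants depend on the coefficients.

\begin{lemma}\label{lem_graded}
Fix $\varphi$ and $T$ as above, and let $v=\mathcal G\varphi$. On $\{t\ge T-1\}$ we have
\begin{equation}\label{graded}
\abs v\le\Lambda_0,\qquad\abs{Dv}\le\Lambda_1(c),\qquad\abs{D^2v}\le\Lambda_2(\vec b,c).
\end{equation}
The constants $\Lambda_j$ may depend on $d$, $\delta$, and $\varphi$, but they depend on the regular operator $P$ only through the coefficients displayed.
\end{lemma}

\begin{proof}
All suprema are taken over $\{t\ge T-1\}$, and they are finite. The first bound follows from \eqref{up}. We have $\sL_0v=-f$ with $f=\varphi+\vec b\cdot Dv-cv$, so $v(X)=\int_{\{s>t\}}\Gamma_0(X,Y)f(Y)\,dY$. By \eqref{up0},
\[
\sup\abs{Dv}\le N\sup\abs{\varphi-cv}+N\varepsilon\sup\abs{Dv}.
\]
For small $\varepsilon$, this gives the second bound. Finally, $[Dv]^2\le2\sup\abs{Dv}\sup\abs{D^2v}$. So Lemma~\ref{lem_der} with $r=1$ yields
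\[
\sup\abs{D^2v}\le\Lambda\bigl(1+\sup\abs{D^2v}^{1/2}\bigr),
\]
where $\Lambda$ depends only on $d$, $\delta$, and the $C^1$ norms of $\varphi$, $\vec b$, and $c$. The third bound follows.
\end{proof}

\subsection{Approximation of the singular coefficients}
We return to the original operator $P$. Regular operators, and the objects attached to them, now carry a hat.

\begin{lemma}\label{lem_approx}
Let $u$ be a weak solution of \eqref{eq} in $Q$, and let $U\subset Q$ be compact. Suppose that to every regular operator $\hat P$ there is assigned a test function $\psi$ supported in $U$, in such a way that
\begin{equation}\label{graded2}
\abs\psi\le\Lambda_0,\qquad\abs{D\psi}\le\Lambda_1(\hat c),\qquad\abs{D^2\psi}\le\Lambda_2(\hat{\vec b},\hat c),
\end{equation}
with no other dependence of the constants on $\hat P$. Then there is a sequence of regular operators along which
\[
\int u\,\hat P\psi\to0\quad\text{and}\quad\int_U\abs u\bigl(\abs{\vec b-\hat{\vec b}}+\abs{c-\hat c}\bigr)\to0.
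\]
\end{lemma}

\begin{proof}
Write $\norm f_u=\int_U\abs{uf}$. If $\norm f_u<\infty$, then by dominated convergence $f$ can be approximated in this seminorm by first passing to $f1_{\{\abs f\le n\}}$ and then mollifying. Neither step increases $K_0$ or $K_1$. We apply this to $\vec b$, $c^+$, and $c^-$. The matrix $\bA$ is approximated by mollification alone, which preserves Condition \ref{cond1} and does not increase $K_2$. Any combination of these approximations defines a regular operator. By \eqref{weak},
\[
\Bigl|\int u\,\hat P\psi\Bigr|=\Bigl|\int u\,(\hat P-P)\psi\Bigr|\le\Lambda_0\norm{c-\hat c}_u+\Lambda_1(\hat c)\norm{\vec b-\hat{\vec b}}_u+\Lambda_2(\hat{\vec b},\hat c)\norm{\bA-\hat\bA}_u.
\]
Given $\eta>0$, first choose $\hat c$ with $(1+\Lambda_0)\norm{c-\hat c}_u<\eta$. Then choose $\hat{\vec b}$ with $(1+\Lambda_1(\hat c))\norm{\vec b-\hat{\vec b}}_u<\eta$. Finally, choose $\hat\bA$ so that the last term is less than $\eta$.
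\end{proof}

To build test functions, we fix a smooth convex function $F$ on $\bR$ with
\[
F(p)=0\ \text{ for }p\le-1,\qquad F(p)=p\ \text{ for }p\ge1.
\]
For example, one may mollify $p^+$ with an even kernel. Note that $F\ge0$ and $0\le F'\le1$.

\begin{proposition}\label{prop_bdd}
Every nonnegative weak solution of \eqref{eq} in an open set $Q$ is locally essentially bounded.
\end{proposition}

\begin{proof}
Fix $X_0\in Q$, write $Q_r=Q_r(X_0)$, and choose $\rho\le\frac18$ with $\overline{Q_{4\rho}}\subset Q$. Let $\varphi\in C_c^\infty(Q_\rho)$ be nonnegative with $\int\varphi=1$. For a regular operator $\hat P$, put $v=\hat{\mathcal G}\varphi\ge0$. By \eqref{up} and \eqref{riesz},
\[
v\le m:=N\rho^{-d}\quad\text{on }Q_{4\rho}\setminus Q_{2\rho}.
\]
Fix $\chi\in C_c^\infty(Q_{4\rho})$ with $\chi=m+2$ on $Q_{3\rho}$, and define
\[
\psi=\begin{cases}1+v&\text{in }Q_{3\rho},\\ 1+v-F(1+v-\chi)&\text{in }Q_{4\rho}\setminus Q_{2\rho}.\end{cases}
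\]
The two formulas agree on the overlap, where $1+v-\chi\le-1$. Moreover, $\psi=0$ where $\chi=0$. Thus $\psi\in C_c^\infty(Q_{4\rho})$. By Lemma~\ref{lem_graded} with $T=t_0+\frac12$ and the chain rule, $\psi$ satisfies \eqref{graded2}.

In $Q_{2\rho}$ we have $\hat P\psi=-\varphi-\hat c$. In $Q_{4\rho}\setminus Q_{2\rho}$ we have $\varphi=0$ and $\hat\sL v=\hat cv$, so that
\[
\hat P\psi=(1-F')\hat cv+F'\hat\sL\chi-F''\hat a^{ij}D_i(v-\chi)D_j(v-\chi)-\hat c\psi.
\]
The term containing $Dv$ is nonpositive, and $v$ and $\psi$ are bounded on this set in terms of $m$ and $\chi$. Hence
\[
\hat P\psi\le-\varphi+\Lambda(1+\abs{\hat{\vec b}}+\abs{\hat c})\quad\text{in }Q_{4\rho},
\]
where $\Lambda=\Lambda(d,\delta,\rho)$ depends neither on $\hat P$ nor on $\varphi$. We multiply by $u\ge0$, integrate, and apply Lemma~\ref{lem_approx}. This gives
\[
\int u\varphi\le\Lambda\int_{Q_{4\rho}}u\,(1+\abs{\vec b}+\abs c).
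\]
The right side is finite and independent of $\varphi$. Therefore $u\in L_\infty(Q_\rho)$.
\end{proof}

\subsection{Proof of the Harnack inequality}
We first prove a lower bound.

\begin{proposition}\label{prop_weak}
There is $L=L(d,\delta,M)\ge2$ with the following property. Let $u$ be a nonnegative weak solution of \eqref{eq} in $Q$, and let $Y$ be a Lebesgue point of $u$. If $\rho\le\frac14$ and $[s-3\rho^2,s]\times\overline{B_{L\rho}(y)}\subset Q$, then
\[
\fint_{C_\rho(s-2\rho^2,y)}u\le N_M\,u(Y).
\]
\end{proposition}

\begin{proof}
Write $C=C_\rho(s-2\rho^2,y)$ and $S=\{X:\abs{t-s}<\frac14\}$. Fix a smooth function $\varphi_0=\varphi_0(t)\ge0$ supported in $(s+\frac14,s+\frac12)$ with $\int\varphi_0\,dt=1$. For $0<\sigma\le\rho/2$, let $\varphi=\zeta_{Y,\sigma}/\int\zeta_{Y,\sigma}$. Given a regular operator $\hat P$, put
\[
v=\hat{\mathcal G}\varphi,\qquad h=\hat{\mathcal G}\varphi_0,\qquad w=v/h\quad\text{in }S.
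\]
In $S$ we have $\hat Ph=0$, and $N_M^{-1}\le h\le N$ by Proposition~\ref{prop_gamma}.

If $X\in C$ and $(s',y')\in Q_\sigma(Y)$, then $\frac74\rho^2\le s'-t\le\frac{13}4\rho^2$ and $\abs{x-y'}\le\frac32\rho$. So \eqref{low} provides $\nu=\nu(d,\delta,M)>0$ such that
\[
w\ge3k\quad\text{on }C,\qquad k:=\nu\rho^{-d}.
\]
By \eqref{up} and \eqref{riesz}, we have $w\le N_M((L-1)\rho)^{-d}$ at the points of $S$ with $\abs{x-y}\ge L\rho$. We fix $L$ so large that $w\le k$ at these points.

Let $\Psi(p)=kF(p/k-2)$. This function is convex, $0\le\Psi'\le1$, $\Psi(p)=0$ for $p\le k$, and $\Psi(p)\ge k$ for $p\ge3k$. Let $\theta(t)$ vanish for $t\le s-3\rho^2$, equal one for $t\ge s-2\rho^2$, and be linear in between. Set
\[
\psi=\theta\,h\,\Psi(w)\quad\text{in }S,
\]
and $\psi=0$ elsewhere. Since $v=0$ for $t\ge s+\sigma^2$, the support of $\psi$ lies in $[s-3\rho^2,s+\sigma^2]\times\overline{B_{L\rho}(y)}$. For small $\sigma$ this set is contained in $Q$. By Lemma~\ref{lem_graded} with $T=s+\frac12$, applied to $v$ and $h$, and by the lower bound for $h$, the test function $\psi$ satisfies \eqref{graded2}.

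A direct computation gives
\[
\hat P\bigl(h\Psi(w)\bigr)=\Psi'(w)\hat Pv+\bigl(\Psi(w)-w\Psi'(w)\bigr)\hat Ph+h\Psi''(w)\hat a^{ij}D_iwD_jw\ge-\varphi
\]
in $S$. Consequently,
\[
\hat P\psi\ge-\varphi+\theta'h\Psi(w)\ge-\varphi+N_M^{-1}\rho^{-d-2}1_C.
\]
We multiply by $u\ge0$, integrate, and apply Lemma~\ref{lem_approx} to get $\fint_Cu\le N_M\int u\varphi$. It remains to let $\sigma\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}]
Let $Q=C_{2r}(X_0)$. By Proposition~\ref{prop_bdd}, $u$ is locally bounded in $Q$. Suppose that $X$ and $Y$ are Lebesgue points of $u$ such that, with $\tau=s-t$,
\begin{equation}\label{step}
0<\tau<\tfrac18,\qquad\abs{x-y}<\tfrac13\sqrt\tau,\qquad[s-2\tau,s]\times\overline{B_{L\sqrt\tau}(y)}\subset Q.
\end{equation}
Define $\rho$ by $\rho^2=8\tau/17$. Then $X\in C_{\rho/2}(s-2\rho^2,y)$, and the hypotheses of Proposition~\ref{prop_weak} hold. That proposition and Lemma~\ref{lem_sup} give
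\begin{equation}\label{onestep}
u(X)\le N\fint_{C_\rho(s-2\rho^2,y)}u\le N_M\,u(Y).
\end{equation}

Now let $X\in(t_0-3r^2,t_0-2r^2)\times B_r(x_0)$ and $Y\in(t_0-r^2,t_0)\times B_r(x_0)$ be arbitrary Lebesgue points. Let $n$ be the least integer greater than $36+3L^2+24r^2$, and divide the segment from $X$ to $Y$ into $n$ equal parts. The time step $\tau$ lies in $(r^2/n,3r^2/n)$, and the space step is less than $2r/n<\frac13\sqrt\tau$. Also $\tau<\frac18$, $2\tau<r^2$, and $L\sqrt\tau<r$. Thus consecutive points satisfy \eqref{step}. These conditions are open, so we may move the intermediate points slightly to make them Lebesgue points. Applying \eqref{onestep} $n$ times, we obtain $u(X)\le N_M^n\,u(Y)$. This is \eqref{harnack} with $r_0=1$.
\end{proof}

\begin{remark}
If $\kappa(\rho)\to0$ as $\rho\to0$, then $u$ has a continuous representative. Indeed, on a compact subset of $Q$, the first integral in \eqref{rep} is at most $N\kappa(\rho)$ times a local bound for $u$. The second is continuous in $Y$, because its kernel is bounded for fixed $\rho$ and is continuous in $Y$ for $s\ne t$. So $u$ is a limit of continuous functions in $L_{\infty,\rm loc}$. By Lemma~\ref{lem_avg}, this applies under the hypotheses of \cite{GK24}.
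\end{remark}

\section{Scope and sharpness of the conditions}\label{sec4}

The first example shows that our hypotheses are strictly weaker than those of \cite{GK24} for each coefficient.

\begin{example}
Let $\chi\in C_c^\infty(B_1)$ be nonzero with $0\le\chi\le1$. Put $x_k=2^{-k}e_1$, $r_k=4^{-k}$, and
\[
\bA(x)=\Bigl(1+\sum_{k\ge3}\alpha_k\,\chi\Bigl(\frac{x-x_k}{r_k}\Bigr)\Bigr)\mathbf I,\qquad0\le\alpha_k\le\alpha\le1.
\]
The mean oscillation of the $k$th term over $B_\rho(y)$ is at most $N\alpha\min\{\rho/r_k,(r_k/\rho)^d\}$, and it vanishes for $\rho<\abs{y-x_k}-r_k$. Its integral against $d\rho/\rho$ is therefore at most $N\alpha$, and at most $N\alpha2^{-kd}$ if $y\notin B_{2^{-k-2}}(x_k)$. These balls are disjoint. Hence, with $\vec b=0$ and $c=0$, we have $\Theta(R)\le N\alpha$ for all $R$. For small $\alpha$, the Harnack inequality holds at all scales with one constant.

On the other hand, $\omega_{\bA}^{\mathsf x}(\rho)\ge\alpha_k/N$ for $r_k\le\rho\le2r_k$. If $\alpha_k=\alpha/k$, then $\bA$ is continuous but not in $\mathrm{DMO}_x$. If $\alpha_k=\alpha$, then $\bA$ is not even in $\mathrm{VMO}_x$.

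For the lower-order terms, every $c=c(t)\in L_1(\bR)$ satisfies $K_0(c;r)\to0$. A drift with
\[
\abs{\vec b(x)}=\abs{x^1}^{-1}\log^{-3}(1/\abs{x^1})\,1_{\{\abs{x^1}<e^{-3}\}}
\]
satisfies $\rho\fint_{Q_\rho(Y)}\abs{\vec b}\le N\log^{-2}(1/\rho)$ for small $\rho$. It is therefore admissible, although it belongs to no $L_{p,\rm loc}$ with $p>1$.
\end{example}

By Corollary~\ref{cor}, the bound $\Omega(Y,\rho)\le\omega(\rho)$ implies the Harnack inequality when $\omega$ is a Dini function. The following radial construction, of the kind introduced in \cite{GS56}, gives a converse for each coefficient separately.

\begin{example}
Let $d\ge3$. Let $\omega:(0,\infty)\to(0,1]$ be nondecreasing, concave, and $C^1$, with $\int_0^1\omega(\rho)\,d\rho/\rho=\infty$. Put $e=x/\abs x$ and
\[
u(x)=\exp\Bigl(-\int_{\abs x}^1\frac{\omega(\rho)}\rho\,d\rho\Bigr).
\]
This function is continuous and vanishes only at the origin, so it violates \eqref{harnack}. Since $0\le\rho\omega'(\rho)\le\omega(\rho)$, we have
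\[
Du=\frac{\omega(\abs x)}{\abs x}\,u\,e,\qquad\abs{D^2u}\le N\frac{\omega(\abs x)}{\abs x^2}\,u,
\]
and $u\in W^2_{1,\rm loc}$. It is a stationary weak solution of \eqref{eq} in each of the following cases:
\begin{enumerate}
\item $\bA=\mathbf I+\frac{\omega(\abs x)}{d-1}(\mathbf I-e\otimes e)$, $\vec b=0$, $c=0$, where in fact $D_j(a^{ij}u)=0$;
\item $\bA=\mathbf I$, $\vec b=Du/u$, $c=0$;
\item $\bA=\mathbf I$, $\vec b=0$, $c=\Delta u/u$.
\end{enumerate}
For $j=1,2$, the function $\omega(\abs x)/\abs x^j$ is radially nonincreasing, so its mean over any ball of radius $\rho$ is at most $N\omega(\rho)/\rho^j$. It follows that $\Omega(Y,\rho)\le N\omega(\rho)$ in all three cases. In the first case we also use $\abs{D\bA}\le N\omega(\abs x)/\abs x$ and Poincar\'e's inequality.

Since $\omega$ may be multiplied by a small constant, the theorem of \cite{GK24} does not extend to $\beta=1$, even for small Morrey norms. Taking $\omega(\rho)=1/\log(1/\rho)$ near zero shows that neither $\vec b\in L_{d,\rm loc}(\bR^d)$ nor $c\in L_{d/2,\rm loc}(\bR^d)$ is sufficient.
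\end{example}

\begin{example}
Unlike $K_0(c^+;r_0)$, the quantity $K_0(c^-;r_0)$ has to be small. Let $d\ge3$, $\bA=\mathbf I$, $\vec b=0$, and
\[
u=(\eta^2+\abs x^2)^{1-d/2},\qquad c=\frac{\Delta u}u=-\frac{d(d-2)\eta^2}{(\eta^2+\abs x^2)^2}.
\]
Then $K_0(c;1)\le N\sup_y\int\abs{c(x)}\abs{x-y}^{2-d}dx$, which is finite and independent of $\eta$. But $\sup_{B_1}u/\inf_{B_1}u\to\infty$ as $\eta\to0$.

Also, the solution $u=e^{-t/r_0^2}$ for $c=r_0^{-2}$ shows that the order $r^2/r_0^2$ in \eqref{harnack} cannot be lowered.
\end{example}

Lemma~\ref{lem_sup} uses only the parts of the integrals $K_j$ over $\{t<s\}$. The next example shows that these parts alone do not suffice for Theorem~\ref{thm_main}.

\begin{example}
Let $H(t,x)=(4\pi t)^{-d/2}e^{-\abs x^2/(4t)}$ and $0<\alpha<\frac12$. For $t>0$ put
\[
f=\alpha t^{\alpha-1}H(t/2,x),\qquad u=\int_0^t\alpha\sigma^{\alpha-1}H(t-\sigma/2,x)\,d\sigma,\qquad c=-f/u,
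\]
and let all three functions vanish for $t\le0$. Then $u$ and $f$ are locally integrable and $\partial_tu-\Delta u=f$ in $\bR^{d+1}$. So $u$ is a nonnegative weak solution of \eqref{eq} with $\bA=\mathbf I$ and $\vec b=0$. For $\sigma\le t/2$ we have $H(t-\sigma/2,x)\ge2^{-d/2}e^{\abs x^2/(6t)}H(t/2,x)$. Hence $\abs c\le N\alpha t^{-1}e^{-\abs x^2/(6t)}$, and for $s>0$,
\[
\int_{\{t<s\}}\abs{c(X)}\,g_0(X-Y)\,dX\le N\alpha\int_0^s\min\Bigl\{1,\Bigl(\frac t{s-t}\Bigr)^{d/2}\Bigr\}\frac{dt}t\le N\alpha.
\]
This is as small as we please. Nevertheless, $u(t,0)\ge N^{-1}t^{\alpha-d/2}$, so $u$ is not essentially bounded near the origin.
\end{example}

These examples concern conditions on the size of the coefficients. We do not claim that Condition \ref{cond2} is necessary for an individual operator. We also do not know whether the smallness of $K_2(\bA;r_0)$ and $K_1(\vec b;r_0)$ can be replaced by finiteness.

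\section{Harnack inequality for elliptic equations}\label{sec5}

Let the coefficients be independent of $t$. Weak solutions of
\begin{equation}\label{ell}
D_{ij}(a^{ij}u)-D_i(b^iu)-cu=0
\end{equation}
are stationary weak solutions of \eqref{eq}, so Theorem~\ref{thm_main} and Corollary~\ref{cor} apply to them in every dimension. For $d\ge3$ the hypotheses take a familiar form.

\begin{theorem}\label{thm_ell}
Let $d\ge3$. There is $\varepsilon_2=\varepsilon_2(d,\delta)>0$ with the following property. Suppose that Condition \ref{cond1} holds and that, for some $R>0$ and $M\ge1$ and all $y\in\bR^d$,
\begin{gather*}
\int_0^R\fint_{B_\rho(y)}\Bigl|\bA-\fint_{B_\rho(y)}\bA\Bigr|\,dx\,\frac{d\rho}\rho+\int_{B_R(y)}\Bigl(\frac{\abs{\vec b(x)}}{\abs{x-y}^{d-1}}+\frac{c^-(x)}{\abs{x-y}^{d-2}}\Bigr)dx\le\varepsilon_2,\\
\int_{B_R(y)}\frac{c^+(x)}{\abs{x-y}^{d-2}}\,dx\le M.
\end{gather*}
Then, for any $r>0$, every nonnegative weak solution of \eqref{ell} in $B_{2r}(x_0)$ satisfies
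\[
\esssup_{B_r(x_0)}u\le e^{N(1+r/R)}\essinf_{B_r(x_0)}u,\qquad N=N(d,\delta,M).
\]
\end{theorem}

\begin{proof}
For $j=0,1$, Fubini's theorem gives
\[
\int_0^R\rho^{2-j}\Bigl(\fint_{B_\rho(y)}\abs f\Bigr)\frac{d\rho}\rho\le N\int_{B_R(y)}\frac{\abs{f(x)}}{\abs{x-y}^{d+j-2}}\,dx.
\]
Apply Lemma~\ref{lem_avg} to the triples $(\bA,\vec b,c^-)$ and $(\mathbf I,0,c^+)$. If $\varepsilon_2$ and $\theta$ are small in terms of $d$ and $\delta$, then Condition \ref{cond2} holds with $\varepsilon=\varepsilon_0$, $r_0=\theta R$, and $NM$ in place of $M$. Let $\rho=\frac12\min(r,r_0)$. By Theorem~\ref{thm_main},
\[
\esssup_{B_\rho(y)}u\le N_M\essinf_{B_\rho(y)}u\quad\text{for all }y\in B_r(x_0).
\]
Any two such balls are joined by a chain of at most $2+2r/\rho$ of them in which consecutive balls overlap. This proves the theorem.
\end{proof}

In particular, the elliptic Harnack inequality holds if $\bA$ has Dini mean oscillation and $\vec b$ and $c$ belong to the classical Kato classes. These classes contain the Lorentz spaces $L^{d,1}$ and $L^{d/2,1}$, respectively. Theorem~\ref{thm_ell} thus extends \cite[Theorem 3.5]{BRS23} and the elliptic theorem of \cite{GK24}, the latter of which assumes $\vec b\in L_{p,\rm loc}$ and $c\in L_{p/2,\rm loc}$ for some $p>d$.

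\end{document}
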